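\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\FNP}{\mathsf{FNP}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\title{False Negative Control in Sparse Regression:\\
Marginal Screening Is Optimal among Low-Degree Procedures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Screening methods retain most of the relevant predictors at the price of some
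false positives. We determine the smallest price that a low-degree procedure
can pay. The predictors are independent with an arbitrary common distribution.
The response follows an arbitrary slightly noisy law in which the $s$ relevant
predictors fall into large exchangeable classes. Let $\iota$ be the largest
mutual information between one predictor and the response. Under a
nondegeneracy condition, we prove that below the sample size
$n^*=\log(p/s)/\iota$, no polynomial of degree $p^c$ in the other predictors
helps to decide whether a given predictor is relevant. Marginal screening
therefore attains the best trade-off between false positives and the false
negative proportion (FNP), and $n^*$ is a sharp threshold for selection. The
result holds for every sparsity exponent. It gives sharp low-degree thresholds
for noisy Bernoulli group testing, one-bit sensing and single-index regression.
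In group testing, the known factor $\log 2$ between separate decoding and
exhaustive search cannot be removed by low-degree methods.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bX=[\bx_1,\ldots,\bx_p]$ be an $n\times p$ design whose entries are
independent draws from a distribution $Q$ on a standard Borel space $\cX$. The
responses $\by=(y_1,\ldots,y_n)^T$ are drawn independently as
\begin{equation}\label{model}
y_i\sim \pi(\,\cdot\mid x_{iJ_1},\ldots,x_{iJ_s}),
\end{equation}
where $\pi$ is a conditional density. The indices $J_1,\ldots,J_s$ are
distinct, uniformly random and independent of $\bX$. We write
$I_1=\{J_1,\ldots,J_s\}$ for the relevant predictors and $I_0$ for the others,
and we say that predictor $J_j$ plays \emph{role} $j$. Both $Q$ and $\pi$ are
known and may vary with $p$. Throughout, $s=p^{1-\eta+o(1)}$ for a fixed
$\eta\in(0,1)$. Model \eqref{model} includes linear, generalized linear,
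additive and multi-index regression, as well as group testing.

For a selection rule, let FP be the number of irrelevant predictors selected
and FNP the fraction of relevant predictors missed. Jeng and Chen \cite{JC}
proposed to keep FNP below a chosen level while selecting as few predictors as
possible. In linear regression they estimate FNP along the ranking given by the
debiased Lasso and cut the ranking accordingly; see also \cite{JH}. The number
of false positives then depends on the ranking. This raises the question of how
good a ranking can be computed.

The cheapest ranking treats one predictor at a time. It underlies sure
independence screening \cite{FL,FS,FFS} and separate decoding in group testing
\cite{MM,SC18}. Exhaustive search over subsets can be far better, since it can
identify nearly all relevant predictors at sample sizes where a marginal
ranking buries them among irrelevant ones \cite{SC17,GZ}. Whether an efficient
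method can recover any of this advantage has been asked separately in several
models \cite{GZ,BEH,CGHWZ}.

We answer this question for low-degree procedures, a standard proxy for
efficient algorithms in high-dimensional statistics \cite{Hop,SchW}. Under the
conditions of Section~\ref{sec:suff}, the answer is negative and has the same
form in every model. Suppose, for instance, that the relevant predictors are
exchangeable and that each has mutual information $\iota$ with the response. If
$n\iota$ exceeds $\log(p/s)$ by any constant factor, marginal screening
recovers almost all of $I_1$ with $o(s)$ false positives. If $n\iota$ falls
short by any constant factor, then controlling FNP at a level below one costs
\begin{equation}\label{price}
p^{1+o(1)}e^{-n\iota}
\end{equation}
false positives. Marginal screening pays this price, and no procedure of degree
$p^c$ pays less. The performance of marginal screening follows from classical
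arguments \cite{MM,SC18}. The lower bound is our contribution.

The closest earlier lower bounds are those of Coja-Oghlan et al.\ \cite{CGHWZ}
for group testing, and of Bandeira et al.\ \cite{BEH} and Arpino and
Venkataramanan \cite{AV} for Gaussian linear models. They concern the easier
problem of detecting whether any signal is present. For independent designs,
they reach the threshold of marginal screening only as $\log s/\log p\to0$, and
they give no obstruction when $s\gg\sqrt p$. Our bound concerns selection
itself and is sharp for every $\eta$. It does require a little noise, which may
vanish as $p$ grows. Direct low-degree bounds for estimation were introduced by
Schramm and Wein \cite{SchW}. They have been made sharp for planted submatrix,
spiked matrix and block models \cite{SohW,Li,FJSW}.

Two features of \eqref{model} shape the proof. First, the model has no Gaussian
or algebraic structure on which to base an explicit expansion. Second, a small
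fraction of the relevant predictors may be visible from their marginal
statistics even below the threshold. These predictors make second moment bounds
fail early, and an iterative method might hope to build on them. We handle both
features by comparing versions of the model in which a few columns have been
fixed, and showing that the comparison contracts. The idea of contracting until
a crude bound suffices comes from correlation decay arguments \cite{Weitz}.
Side information is also used to simplify low-degree bounds in \cite{Li}.

Section~\ref{sec:suff} states the conditions and the main theorem.
Section~\ref{sec:fnp} derives the optimal trade-off between FP and FNP, and
Section~\ref{sec:ex} evaluates it in examples. Section~\ref{sec:disc} discusses
the limits of the result. Section~\ref{sec:proofs} proves the theorems, with
the lemmas proved in the Appendix.

\section{Low-Degree Sufficiency of Marginal Statistics}\label{sec:suff}

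We first introduce the marginal statistics. We then show that the remaining
data add almost nothing to them in low degree.

\subsection{Test Statistics Based on Marginal Likelihood Ratios}

Let $\pi(y)$ be the marginal density of one response. Given $y$, the relevant
entries of the corresponding row have density
\[
w_y(x_1,\ldots,x_s)=\pi(y\mid x_1,\ldots,x_s)/\pi(y)
\]
with respect to $Q^s$. Denote its $j$th marginal density by
$\lambda_j(y,\cdot)$. Expectations of functions of $\lambda_j=\lambda_j(y,x)$
are taken with $y\sim\pi$ and $x\sim Q$ independent. The mutual information
between role $j$ and the response is $\iota_j=\E[\lambda_j\log\lambda_j]$.
Define
\begin{equation}\label{nstar}
\iota=\max_j\iota_j,\qquad n^*=\frac{\log(p/s)}{\iota}.
\end{equation}
The marginal likelihood ratios of predictor $l$, for playing role $j$ and for
being relevant, are
\begin{equation}\label{Lambda}
\Lambda_j(\bx_l)=\prod_{i=1}^n\lambda_j(y_i,x_{il}),\qquad
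\Lambda(\bx_l)=\frac1s\sum_{j=1}^s\Lambda_j(\bx_l).
\end{equation}

In the following conditions, $K=p^{o(1)}$.
\begin{description}
\item[A1)] The roles can be partitioned into classes of size at least $s/K$
such that $\pi(y\mid x_1,\ldots,x_s)$ is invariant under permutations within
classes.
\item[A2)] For every $y$, $\sup_x\pi(y\mid x)\le K\inf_x\pi(y\mid x)$.
\item[A3)] $\iota\ge s^{-1}p^{-o(1)}$, and
$\max_j\E[\lambda_j^2 1_{\{\lambda_j>K_0\}}]=o(\iota)$ for some constant
$K_0\ge1$.
\end{description}

Condition A1) allows a growing number of different effects, and interactions of
any order. Condition A2) is a noise condition. For a binary response it holds
once labels are flipped with a probability as small as $1/\log p$. These two
conditions give $\sum_j\iota_j\le\log K$, and hence
$\iota\le s^{-1}p^{o(1)}$. The first part of A3) therefore says that the
marginal signal has its natural order. The second part holds automatically if
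the response, or the predictor, takes finitely many values with probabilities
bounded away from zero.

\subsection{Bounding the Contribution of the Other Predictors}

A function of a matrix has \emph{degree at most $D$} if it is a finite sum of
square-integrable functions, each depending on at most $D$ entries. This is the
coordinate degree of \cite{Hop,Kun}. For real predictors, the class contains
every square-integrable polynomial of degree $D$. Write $\bX_{-l}$ for the
design without column $l$.

\begin{theorem}\label{thm:main}
Assume A1) and A2), and put $N=1+n/s$. Suppose that, for some constants
$\alpha\in(0,1]$ and $\delta>0$,
\begin{equation}\label{cond}
N\le s\,p^{-\delta}\qquad\text{and}\qquad
N\,(s/p)^{\alpha}\max_j\big(\E\lambda_j^{1+\alpha}\big)^n\le p^{-\delta}.
\end{equation}
Let $c=\delta/20$. Then there are sets $\cT_j$ with
$\min_j P\{(\bx_l,\by)\in\cT_j\mid J_j=l\}\to1$ such that the following holds
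for all large $p$. If $(\bx_l,\by)\in\cT_j$, every function $g$ of $\bX_{-l}$
of degree at most $p^c$ satisfies
\begin{equation}\label{suff}
\big|\E[g\mid \bx_l,\by,J_j=l]-\E[g\mid\bx_l,\by,l\in I_0]\big|
\le p^{-c}\,\Var(g\mid\bx_l,\by,l\in I_0)^{1/2}.
\end{equation}
If A3) also holds and $n\le rn^*$ for a constant $r<1$, then \eqref{cond} is
satisfied for some $\alpha$ and $\delta$ and all large $p$.
\end{theorem}

If $(\bx_l,\by)$ were a sufficient statistic for testing whether predictor $l$
is relevant, the left side of \eqref{suff} would vanish for all $g$.
Theorem~\ref{thm:main} says that it nearly vanishes for all $g$ of low degree,
even when $g$ is chosen after seeing $(\bx_l,\by)$. The restriction on the
degree is essential. In Section~\ref{sec:gt}, the full data determine almost
all of $I_1$ at sample sizes below $n^*$.

Condition \eqref{cond} also covers models without marginal signal. If
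$\lambda_j\equiv1$ for all $j$, it holds with $\alpha=1$ whenever $n$ is
smaller than $\min\{s^2,p\}$ by a power of $p$. The barrier known for sparse
principal components \cite{DKWB} thus applies to every such model satisfying
A1) and A2).

\section{Optimal FNP Control}\label{sec:fnp}

We now turn Theorem~\ref{thm:main} into a statement about false positives and
false negatives.

\subsection{The Price in False Positives}

A \emph{score of degree at most $D$} is a vector $f=(f_1,\ldots,f_p)$ of real
statistics such that, for each value of $(\bx_l,\by)$, the statistic $f_l$ has
degree at most $D$ in $\bX_{-l}$. The dependence of $f_l$ on $(\bx_l,\by)$ is
unrestricted. Scores of degree zero are called \emph{marginal}. As usual in
low-degree estimation, errors are measured quadratically:
\[
\FP(f)=\sum_{l\in I_0}f_l^2,\qquad \FNP(f)=\frac1s\sum_{l\in I_1}(1-f_l)^2 .
\]
When $f$ is the indicator vector of a selected set, these are the ordinary FP
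and FNP. The trade-off between them is governed by
\[
F(\xi)=s^{-1}\big|\{j: n\iota_j\le\xi\log p\}\big|.
\]

\begin{theorem}\label{thm:fnp}
Assume A1) through A3), and fix $\xi,\theta>0$.
\begin{enumerate}
\item[(i)] If $n=O(n^*)$, the rule that selects $l$ when
$\Lambda(\bx_l)>p^{\xi}$ satisfies
\[
\E\,\FP\le p^{1-\xi},\qquad \E\,\FNP\le F(\xi+\theta)+o(1).
\]
\end{enumerate}
If $n\le rn^*$ for a constant $r<1$, there is a constant $c>0$ such that the
following hold uniformly over scores $f$ of degree at most $p^c$.
\begin{enumerate}
\item[(ii)] There is a marginal score $\tilde f$ with
\[
\E\,\FP(\tilde f)\le\E\,\FP(f),\qquad \E\,\FNP(\tilde f)\le\E\,\FNP(f)+o(1).
\]
\item[(iii)] If $\E\,\FP(f)\le p^{1-\xi}$, then
$\E\,\FNP(f)\ge F(\xi-\theta)-o(1)$.
\end{enumerate}
\end{theorem}

Part (ii) compares $f$ with a marginal score at exactly the same budget of
false positives. Parts (i) and (iii) identify the optimal exponent. To control
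FNP at level $\epsilon$, one gives up the fraction $\epsilon$ of roles with the
least information. The price is \eqref{price}, with $\iota$ replaced by the
information of the weakest role retained. With a single class, the statement
becomes a sharp threshold.

\begin{corollary}\label{cor:sharp}
Assume A1) through A3) with one class, and let $n/n^*\to r\in(0,\infty)$.
\begin{enumerate}
\item[(i)] If $r>1$, marginal screening attains $\E\,\FNP\to0$ and
$\E\,\FP=o(s)$.
\item[(ii)] If $r<1$ and $\theta>0$, marginal screening attains $\E\,\FNP\to0$
with $\E\,\FP\le p^{1-r\eta+\theta}$. Every score of degree at most $p^c$ with
$\E\,\FP\le p^{1-r\eta-\theta}$ has $\E\,\FNP\ge1-o(1)$. In particular, every
score of degree at most $p^c$ satisfies
\[
\E\sum_{l=1}^p\big(f_l-1_{\{l\in I_1\}}\big)^2\ge(1-o(1))\,s,
\]
so that it does no better asymptotically than $f=0$.
\end{enumerate}
\end{corollary}

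The corollary follows from Theorem~\ref{thm:fnp} because $F$ jumps from $0$ to
$1$ at $r\eta+o(1)$. For the last claim, note that the sum equals
$\FP(f)+s\,\FNP(f)$.

\subsection{Conditional Screening}

When one class is above the threshold, it is natural to select it first and
screen the others conditionally on it \cite{FL,BFV}. Theorem~\ref{thm:fnp}
bounds what can be gained in this way or in any other low-degree way.

Let $A$ be a union of some, but not all, of the classes. Reveal the indices
$J_j$, $j\in A$, and append these predictors to the response. The resulting
model again satisfies A1) and A2). Its marginal informations are the
conditional mutual informations $\iota_{j\mid A}$ between role $j$ and the
response given the roles in $A$. Scores do not increase in degree under this
change.

Suppose that the new model satisfies A3), and that
$n\max_{j\notin A}\iota_{j\mid A}\le r\log(p/s)$ with $r<1$. By part (iii),
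every score of degree at most $p^c$ with $\E\,\FP=O(s)$ then has
\[
\E\,\FNP\ge 1-|A|/s-o(1).
\]
Thus any set at which error-free conditional screening stalls is a barrier for
all low-degree procedures.

\section{Examples}\label{sec:ex}

The computations behind \eqref{gt} and \eqref{si} are in
Appendix~\ref{app:ex}.

\subsection{Group Testing}\label{sec:gt}

Each item enters each test with probability $\nu/s$, for a fixed $\nu>0$. A
test reports whether it contains a relevant item, and the report is flipped
with probability $\rho$. Assume that $\rho\ge p^{-o(1)}$ and
$\rho\to\rho_0\in[0,1/2)$. Then A1) through A3) hold, and
\begin{equation}\label{gt}
n^*\sim\frac{s\log(p/s)}{\nu\,\mathrm{kl}(1-\rho_0,\,q)},\qquad
q=(1-\rho_0)(1-e^{-\nu})+\rho_0e^{-\nu},
\end{equation}
where $\mathrm{kl}$ is the binary relative entropy. For $\nu=\log2$ this
becomes
\[
n^*\sim\frac1{\log 2}\cdot\frac{s\log(p/s)}{\log2-H(\rho_0)},
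\]
where $H$ is the binary entropy in nats. At a fixed noise level, the second
factor is the number of tests with which exhaustive search recovers all but an
arbitrarily small fraction of the items \cite{SC17}. Separate decoding needs
$1/\log 2$ times as many \cite{SC18}. Corollary~\ref{cor:sharp} shows that
every low-degree method incurs this loss, for every $\eta\in(0,1)$.

For vanishing noise, \eqref{gt} is minimized at $\nu=\log2$, where it equals
$s\log(p/s)/(\log2)^2$. This is the constant that the detection bounds of
\cite{CGHWZ} approach only in the limit of extreme sparsity.

\subsection{Linear and Single-Index Regression}

Let $Q=\mathcal N(0,1)$, and let the response depend on the predictors only
through $S=\sum_j\beta_jx_j$, where $\sum_j\beta_j^2=1$. Suppose that each
value among the $\beta_j$ occurs at least $s/K$ times, that A2) holds, and that
$R^2=\Var(\E[S\mid y])\ge p^{-o(1)}$. Then A1) and A3) hold, and
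\begin{equation}\label{si}
\iota_j=\tfrac12\beta_j^2R^2\,(1+o(1)),\qquad
n^*\sim\frac{2\log(p/s)}{R^2\max_j\beta_j^2}.
\end{equation}
No smoothness of the link is required. The same formula holds for symmetric
$\pm1$ predictors with equal coefficients. We give three cases with Gaussian
predictors and $\beta_j^2=1/s$.

For a binary response with $P(y=1\mid S)=G(S)$, we have
\[
R^2=\frac{(\E[S\,G(S)])^2}{\E G(S)\,(1-\E G(S))}.
\]
This covers logistic and probit regression with a vanishing rate of label
noise.

In one-bit sensing, $y$ is the sign of $S$, flipped with probability $\rho$ as
in Section~\ref{sec:gt}. Here $R^2=(2/\pi)(1-2\rho)^2$, and the threshold is
$\pi s\log(p/s)/(1-2\rho_0)^2$.

Finally, consider $y=S+\sigma\varepsilon$ with standard normal $\varepsilon$
and fixed $\sigma>0$. Condition A2) holds if each response is replaced by a
Cauchy outlier with probability $(\log p)^{-3}$ and all responses are censored
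at $\pm\log p$. The threshold is then $2(1+\sigma^2)s\log(p/s)$. For small
$\sigma$, this agrees with the familiar barrier discussed in \cite{GZ,BEH}.

\section{Conclusion and Discussion}\label{sec:disc}

Marginal screening is usually justified by its low cost. In the models treated
here, it is also optimal among low-degree procedures up to the sample size at
which it begins to select accurately. That sample size, and the number of false
positives needed for FNP control below it, depend on the model only through the
marginal mutual informations.

The theorems are unconditional, but they concern low-degree scores under
quadratic loss. They do not formally cover thresholded polynomials or arbitrary
polynomial-time algorithms. Bounds of this kind are widely taken as evidence of
computational hardness, although the inference can fail \cite{BHJK}. We have
not tried to optimize the degree $p^c$.

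Three questions remain. First, A2) excludes exactly noiseless models, as well
as logistic and Gaussian responses without contamination. We reach these models
only after adding a vanishing amount of noise. Second, for conditional
screening we prove a lower bound but no matching algorithm. Third, our
predictors are independent. The lower bound applies to any class of designs
that contains this case, but the best ranking for a given dependent design need
not be marginal.

\section{Proofs}\label{sec:proofs}

We take $p$ large throughout and, without loss of generality, $K\ge\log p$.
Densities of design entries are taken with respect to products of $Q$, and
$\|\cdot\|$ is the corresponding $L^2$ norm. For a function $h$ with Hoeffding
decomposition $h=\sum_Bh_B$, we put
$\|h\|_{\le d}^2=\sum_{|B|\le d}\|h_B\|^2$. The facts that we need about this
decomposition are in Appendix~\ref{app:hoef}.

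\subsection{Proof of Theorem~\ref{thm:main}}

We begin with the last assertion. For $0\le z\le K_0$,
\[
z^{1+\alpha}-1-(1+\alpha)(z-1)\le\alpha(1+\alpha)K_0^{\alpha}\,(z\log z-z+1).
\]
Indeed, both sides vanish to first order at $z=1$, and their second derivatives
are ordered in the same way. For $z>K_0$ the left side is at most $z^2$. Hence
A3) gives
$\E\lambda_j^{1+\alpha}\le1+\alpha(1+\alpha)K_0^\alpha\iota+o(\iota)$. Choose
$\alpha$ so small that $r'=r(1+\alpha)K_0^\alpha<1$. Then
$(\E\lambda_j^{1+\alpha})^n\le(p/s)^{\alpha r'+o(1)}$, and $N=p^{o(1)}$ by A3).
So \eqref{cond} holds with $\delta=\frac12\min\{\alpha(1-r')\eta,\,1-\eta\}$.

Now assume \eqref{cond}. Write $w_i=w_{y_i}$ and
$\lambda_{ij}=\lambda_j(y_i,\cdot)$, and set
\[
D=\lfloor p^{\delta/20}\rfloor,\quad M=\lfloor p/s\rfloor,\quad T=K^2D^2,\quad
\Theta=K^5\sqrt{DN},\quad
\kappa^2=M^{-\alpha}\max_j\prod_{i=1}^n\int\lambda_{ij}^{1+\alpha}dQ .
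\]
There are at most $K$ classes. By Markov's inequality, with probability
$1-o(1)$,
\begin{equation}\label{goody}
N\kappa^2\le2p^{-\delta/2}.
\end{equation}
Fix such a $\by$. Jensen's inequality gives $\kappa^2\ge1/M$, so
$M\ge p^{\delta/2}/2$. Also $s\ge p^\delta$. Hence $T\le\min\{M/2,s/(2K)\}$.

\paragraph{A family of auxiliary models.}
Let $\Gamma$ be a set of roles. Call a probability density on $\cX^\Gamma$
\emph{regular} if it is invariant under permutations of $\Gamma$ within classes
and its supremum is at most $K$ times its infimum. A regular density takes
values in $[1/K,K]$, and its marginal and conditional densities are regular.

A \emph{state} $v$ consists of a set of roles $\Gamma_v$ and regular densities
$v_1,\ldots,v_n$ on $\cX^{\Gamma_v}$. Let $\cB_1,\ldots,\cB_s$ be disjoint
blocks of columns, of sizes $M_1,\ldots,M_s$. The state defines a law $P^v$ on
these columns as follows. Draw $J_j$ uniformly from $\cB_j$, independently for
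$j=1,\ldots,s$. Given $J$, the rows are independent, and row $i$ has density
$v_i((x_{iJ_j})_{j\in\Gamma_v})$. We write $\E^v$ for the expectation and
$\|g\|_v=(\E^vg^2)^{1/2}$. The state with all roles and densities $w_i$ is
denoted by $w$, and $w_{i,\Gamma}$ is the marginal of $w_i$ on $\Gamma$.

For an integer $0\le t\le T$, a pair of states $(u,v)$ on the same blocks is
\emph{$t$-admissible} if
\begin{enumerate}
\item[(a)] $\Gamma_u\subseteq\Gamma_v$, $|\Gamma_u|\ge s-t$, and
$M-t\le M_j\le M$ for all $j$;
\item[(b)] there is $\tau\in\mathbb R^n$ with $\|\tau\|_2\le t\Theta$ such
that, for every row $i$,
\[
\|u_i-w_{i,\Gamma_u}\|_{\le D}\le\tau_i,\qquad
\|v_i-w_{i,\Gamma_v}\|_{\le D}\le\tau_i .
\]
\end{enumerate}
Let $A_t$ be the smallest constant such that
\[
|\E^ug|\le A_t\|g\|_v
\]
for all $t$-admissible pairs and all $g$ of degree at most $D$. Then
$1\le A_t\le A_{t+1}$. Our goal is to show that $A_t$ is bounded for small $t$.

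In the four lemmas below, $g$ has degree at most $D$. For a set $B$ of roles,
$\bl$ denotes an element of $\prod_{j\in B}\cB_j$. The first lemma is a crude
bound, which in particular gives $A_t\le p^{2D}$.

\begin{lemma}\label{lem:crude}
For any states $u,v$ on the same blocks of sizes at most $M$, and any $B$ with
$|B|\le D$,
\[
\big|\E^u[g\mid J_B=\bl]\big|\le p^{2D}\|g\|_v .
\]
\end{lemma}

\paragraph{Fixing one column.}
Fix a role $j\in\Gamma_v$ and a column $l\in\cB_j$. Let $v_{ij}$ be the
marginal density of role $j$ under $v_i$, and put $V(x)=\prod_iv_{ij}(x_i)$ for
$x\in\cX^n$. We use two states on $\Gamma_v\setminus\{j\}$. In $v^-$, role $j$
is integrated out. In $v^x$, role $j$ is conditioned to equal $x_i$ in row $i$.
The same notation applies to other states, with $U$ corresponding to $u$ and
$Z$ to $z$.

Let $g_x$ be $g$ with column $l$ set to $x$. Expectations and norms of $g_x$
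always refer to the blocks with column $l$ deleted. Splitting according to
whether $J_j=l$, we obtain
\begin{equation}\label{split}
\|g\|_v^2=\int\Big\{\frac{V(x)}{M_j}\|g_x\|_{v^x}^2
+\Big(1-\frac1{M_j}\Big)\|g_x\|_v^2\Big\}\,dQ^n(x).
\end{equation}
Thus a function of the column can be charged either to the event that the
column is relevant or to the event that it is irrelevant. The first option is
the better one exactly when the column has a large marginal likelihood ratio.
The next lemma combines the two.

\begin{lemma}\label{lem:one}
Let $(u,v)$ be $t$-admissible with $t+1\le T$, and let $j\in\Gamma_u$. There is
a set $\cT\subseteq\cX^n$, not depending on the blocks or on $l$, with the
following properties.
\begin{enumerate}
\item[(i)] For $x\in\cT$, both $(u^x,v^x)$ and $(u^x,v)$ are $(t+1)$-admissible
after column $l$ is deleted.
\item[(ii)] $\int_{\cT^c}U^2\,dQ^n\le p^{-6D}$.
\item[(iii)] If $a$ and $e$ are functions on $\cX^n$ with $|a|\le p^{2D}e$,
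then
\[
\Big|\int Ua\,dQ^n\Big|\le2\kappa\sqrt M
\Big\{\int_{\cT}\Big(\frac VM+\frac12\Big)a^2\,dQ^n\Big\}^{1/2}+\frac12\|e\|.
\]
\end{enumerate}
\end{lemma}

Applying this lemma repeatedly bounds the effect of declaring several columns
relevant.

\begin{lemma}\label{lem:marks}
Let $(u,v)$ be $t$-admissible, and let $B\subseteq\Gamma_u$ have size $b\le D$
with $t+b\le T$. Then
\[
\big|\E^u[g\mid J_B=\bl]\big|\le A_{t+b}\,(3\kappa\sqrt M)^b\,\|g\|_v .
\]
\end{lemma}

The trivial cost of conditioning on one index would be $\sqrt M$. The extra
factor $\kappa$ produces the contraction.

\begin{lemma}\label{lem:contr}
Let $(u,v)$ be $t$-admissible with $t+D\le T$. Then
\[
|\E^ug-\E^vg|\le\gamma A_{t+D}\|g\|_v,\qquad \gamma=20K^8D^3\kappa\sqrt N .
\]
\end{lemma}

\paragraph{Conclusion of the proof.}
By \eqref{goody}, $\gamma\le p^{-\delta/10+o(1)}$. Lemma~\ref{lem:contr}
therefore gives $A_t\le1+\frac12A_{t+D}$. Iterate this $k=\lceil3D\log p\rceil$
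times from $t=D+1$, which is allowed because $(k+1)D+1\le T$. With
Lemma~\ref{lem:crude} we find $A_{D+1}\le2+2^{-k}p^{2D}\le3$. A final use of
Lemma~\ref{lem:contr} shows that every $1$-admissible pair satisfies
\begin{equation}\label{final}
|\E^ug-\E^vg|\le3\gamma\|g\|_v\le p^{-c}\|g\|_v .
\end{equation}

The pair $(w,w)$ on blocks of size $M$ is $0$-admissible. Let $\cT_j$ consist
of the pairs $(x,\by)$ such that $\by$ satisfies \eqref{goody} and $x$ lies in
the set given by Lemma~\ref{lem:one} for $(w,w)$ and role $j$. Given $\by$ and
$J_j=l$, the column $\bx_l$ has density $U=\Lambda_j$. By part (ii) of that
lemma and the Cauchy--Schwarz inequality, it falls outside the set with
probability at most $p^{-3D}$. So $\cT_j$ has the required probability.

It remains to introduce blocks in model \eqref{model}. Given $J$, form $\cB_j$
by adding $M-1$ irrelevant columns to $J_j$, choosing all these columns
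uniformly without replacement. Condition on $\by$, on the blocks and on the
columns outside the blocks. The columns in the blocks then have law $P^w$. If
$l\in\cB_j$ and $\bx_l=x$, the other columns in the blocks have law $P^{w^x}$
when $J_j=l$, and law $P^w$ when $J_j\ne l$. For $(x,\by)\in\cT_j$, inequality
\eqref{final} compares these two laws.

Given $(\bx_l,\by)$, the blocks and the outside columns have the same
distribution on $\{J_j=l\}$ as on $\{l\in\cB_j,\,J_j\neq l\}$. Moreover, the
data have the same distribution on the latter event as on $\{l\in I_0\}$.
Averaging \eqref{final} and using Jensen's inequality gives \eqref{suff} with
the second moment in place of the variance. Subtracting a constant from $g$
finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:fnp}}

Given $J_j=l$, the statistic $\log\Lambda_j(\bx_l)$ is a sum of $n$ independent
terms with mean $\iota_j$ and second moment $\E[\lambda_j\log^2\lambda_j]$. We
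have $z\log^2z\le C(z\log z-z+1)$ on $[0,K_0]$ for a constant $C$, and
$z\log^2z\le z^2$ for $z\ge1$. By A3), the second moment is $O(\iota)$. Since
$n\iota=O(\log p)$, it follows uniformly in $j$ that
\begin{equation}\label{lln}
\log\Lambda_j(\bx_{J_j})=n\iota_j+O_P(\sqrt{\log p}).
\end{equation}

For (i), an irrelevant predictor has $\E\Lambda(\bx_l)=1$, so Markov's
inequality gives the bound on $\FP$. By A1), $\Lambda\ge\Lambda_j/K$. Hence
\eqref{lln} shows that each role with $n\iota_j>(\xi+\theta)\log p$ is selected
with probability $1-o(1)$, uniformly in $j$.

For (ii), let
\[
m_l=\E[f_l^2\mid\bx_l,\by,l\in I_0]^{1/2},\qquad \tilde f_l=\min\{1,m_l\}.
\]
Clearly $\E\,\FP(\tilde f)\le\E\,\FP(f)$. On $\cT_j$, Theorem~\ref{thm:main}
gives $\E[f_l\mid\bx_l,\by,J_j=l]\le(1+p^{-c})m_l$. By Jensen's inequality,
\[
\E[(1-f_l)^2\mid\bx_l,\by,J_j=l]\ge\big(1-(1+p^{-c})m_l\big)_+^2
\ge(1-\tilde f_l)^2-2p^{-c}.
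\]
The complement of $\cT_j$ has probability $o(1)$, and $(1-\tilde f_l)^2\le1$
there. Averaging over $j$ and $l$ proves (ii).

For (iii), put $L=p^{\xi-\theta/2}$ and take a role with
$n\iota_j\le(\xi-\theta)\log p$. Split according to whether $\Lambda_j>L$. On
the event $\Lambda_j\le L$, apply the Cauchy--Schwarz inequality and change
measure to that of an irrelevant predictor. This gives
\[
\E\tilde f_{J_j}\le P\{\Lambda_j(\bx_{J_j})>L\}
+\Big(\frac Lp\sum_{l=1}^p\E[\tilde f_l^2\mid l\in I_0]\Big)^{1/2}.
\]
The first term is $o(1)$ by \eqref{lln}. The sum is at most $2p^{1-\xi}$, so
the second term is also $o(1)$. Therefore
$\E\,\FNP(\tilde f)\ge F(\xi-\theta)-o(1)$, and (iii) follows from (ii). \qed

\appendix
\section{Appendix}

\subsection{The Hoeffding Decomposition}\label{app:hoef}

A square-integrable function $h$ of independent variables has an orthogonal
decomposition $h=\sum_Bh_B$. The component $h_B$ depends only on the variables
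in $B$ and has mean zero in each of them. Integrating out a variable deletes
the components that contain it, so it cannot increase $\|h\|_{\le d}$.

If $h$ is a sum of functions of at most $D$ variables each, then $h_B=0$ for
$|B|>D$. In that case
\begin{equation}\label{H1}
\sum_k\E\,\Var(h\mid\text{all variables but the $k$th})
=\sum_B|B|\,\E h_B^2\le D\,\E h^2 .
\end{equation}
We apply this with entire rows, or entire columns, as the variables.

Next let $h$ be a function on $\cX^\Gamma$ that is invariant under permutations
within classes, where $|\Gamma|\ge s-T$. Every class has at least $s/(2K)$
members in $\Gamma$. Averaging over the class of $j$ gives
\begin{equation}\label{H2}
\sum_{B\ni j,\ |B|\le d}\|h_B\|^2\le\frac{2Kd}{s}\,\|h\|_{\le d}^2 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:crude}}

Given $J$, we have $dP^u/dP^v=\prod_i(1+\chi_i)$, where $\chi_i$ depends only
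on row $i$, has mean zero under $P^v$ and satisfies $|\chi_i|\le K^2$. The
products of the $\chi_i$ over distinct sets of rows are orthogonal. Products
over more than $D$ rows are also orthogonal to $g$. Hence
\[
\E^u[g\mid J]^2\le\sum_{k\le D}\binom nkK^{4k}\;\E^v[g^2\mid J]
\le(1+nK^4)^D\,\E^v[g^2\mid J].
\]
Average over $J$ given $J_B=\bl$, an event of probability at least $M^{-D}$.
Since $n\le s^2$, we have $(1+nK^4)M\le p^4$, and the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:one}}

Define
\[
\zeta_i(x_i)=\|u_i^{x}-u_i^-\|_{\le D}^2+\|v_i^{x}-v_i^-\|_{\le D}^2,\qquad
\cT=\Big\{x:\sum_i\zeta_i(x_i)\le\Theta^2\Big\}.
\]
Part (i) follows from the triangle inequality, with $\tau_i$ replaced by
$\tau_i+\zeta_i(x_i)^{1/2}$.

For (ii), write
\[
v_{ij}(x_i)\,(v_i^x-v_i^-)=\big(v_i(x_i,\cdot)-v_i^-\big)
-\big(v_{ij}(x_i)-1\big)v_i^- .
\]
The first term on the right is the sum of the components of $v_i$ that contain
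$j$. By \eqref{H2} and $\|v_i\|\le K$,
\[
\int\|v_i(x_i,\cdot)-v_i^-\|_{\le D}^2\,dQ(x_i)\le\frac{2K^3(D+1)}s,\qquad
\|v_{ij}-1\|^2\le\frac{2K^3}s .
\]
The same bounds hold for $u$. As $u_{ij},v_{ij}\ge1/K$, we get
$\int\zeta_i\,dQ\le24K^7D/s$. Also $0\le\zeta_i\le2K^2$. Using $e^z\le1+2z$ on
$[0,1]$ and $u_{ij}\le K$, we obtain
\[
\int u_{ij}^2\,e^{\zeta_i/(2K^2)}dQ\le1+\|u_{ij}-1\|^2+\int\zeta_i\,dQ
\le1+\frac{26K^7D}{s}.
\]
Multiplying over the rows gives
\[
\int_{\cT^c}U^2\,dQ^n\le\exp\Big(-\frac{\Theta^2}{2K^2}+26K^7DN\Big)
\le p^{-6D}.
\]

For (iii), we first show that
\begin{equation}\label{renyi}
\int U^2V^{\alpha-1}dQ^n\le2M^\alpha\kappa^2 .
\end{equation}
Apply \eqref{H2} with $d=1$ to $u_i-w_{i,\Gamma_u}$ and $v_i-w_{i,\Gamma_v}$.
With $\Delta_i=\|u_{ij}-\lambda_{ij}\|+\|v_{ij}-\lambda_{ij}\|$, this yields
\begin{equation}\label{Delta}
\sum_i\Delta_i^2\le\frac{8KT^2\Theta^2}{s}=\frac{8K^{15}D^5N}{s}
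\le p^{-\delta/2}.
\end{equation}
Next, Taylor's formula gives
$\int\lambda_{ij}^{1+\alpha}dQ-1\ge\alpha\|\lambda_{ij}-1\|^2/(2K)$. These
integrals lie in $[1,K]$, where $\log z\ge(z-1)/K$, and their product is at
most $M^\alpha\kappa^2\le p$. Therefore
\begin{equation}\label{lam}
\sum_i\|\lambda_{ij}-1\|^2\le2\alpha^{-1}K^2\log p=p^{o(1)} .
\end{equation}
The function
$\varphi(z_1,z_2)=z_1^2z_2^{\alpha-1}-2(z_1-1)-(\alpha-1)(z_2-1)$ has zero
gradient at $(1,1)$, and its Hessian is bounded by $p^{o(1)}$ on $[1/K,K]^2$.
Its linear terms integrate to zero when the arguments are densities. Comparing
$\varphi(u_{ij},v_{ij})$ with $\varphi(\lambda_{ij},\lambda_{ij})$ thus gives
\[
\Big|\int u_{ij}^2v_{ij}^{\alpha-1}dQ-\int\lambda_{ij}^{1+\alpha}dQ\Big|
\le p^{o(1)}\big(\|\lambda_{ij}-1\|+\Delta_i\big)\Delta_i .
\]
By \eqref{Delta} and \eqref{lam}, these errors sum to $o(1)$. Since
$\int\lambda_{ij}^{1+\alpha}dQ\ge1$, multiplying over the rows proves
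\eqref{renyi}.

As $z+\frac12\ge\frac12z^{1-\alpha}$ for $z>0$, it follows that
\[
\int\frac{U^2}{V/M+1/2}\,dQ^n\le2M^{1-\alpha}\int U^2V^{\alpha-1}dQ^n
\le4M\kappa^2 .
\]
The Cauchy--Schwarz inequality on $\cT$ now gives the first term in (iii). By
(ii), the integral over $\cT^c$ is at most $p^{-3D}p^{2D}\|e\|\le\|e\|/2$ in
absolute value. \qed

\subsection{Proof of Lemma~\ref{lem:marks}}

We use induction on $b$. The case $b=0$ is the definition of $A_t$. For
$b\ge1$, pick $j\in B$, let $l$ be the corresponding entry of $\bl$, and let
$\bl'$ collect the other entries. Then
\[
\E^u[g\mid J_B=\bl]=\int U(x)a(x)\,dQ^n(x),\qquad
a(x)=\E^{u^x}[g_x\mid J_{B\setminus\{j\}}=\bl'].
\]
Put $A'=A_{t+b}(3\kappa\sqrt M)^{b-1}\ge1$. For $x\in\cT$, the induction
hypothesis applies to both pairs in Lemma~\ref{lem:one}(i), so
\[
|a(x)|\le A'\min\{\|g_x\|_{v^x},\|g_x\|_v\}.
\]
By \eqref{split}, $\int_\cT(V/M+\frac12)a^2\,dQ^n\le A'^2\|g\|_v^2$. For all
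$x$, Lemma~\ref{lem:crude} gives $|a(x)|\le p^{2D}e(x)$ with $e(x)=\|g_x\|_v$,
and $\|e\|^2\le2\|g\|_v^2$ by \eqref{split}. Lemma~\ref{lem:one}(iii) therefore
bounds the integral by $(2\kappa\sqrt MA'+1)\|g\|_v$. This is at most
$3\kappa\sqrt MA'\|g\|_v$, because $\kappa\sqrt M\ge1$. \qed

\subsection{Proof of Lemma~\ref{lem:contr}}

Write $A=A_{t+D}$. We pass from $v$ to $u$ in two stages. First we remove the
roles in $\Gamma_v\setminus\Gamma_u$, and then we replace the row densities one
at a time. Every error is bounded in the norm of the same state $v$.

\paragraph{Removing a role.}
Let $z$ be the marginal of $v$ on a set $\Gamma_z$ with
$\Gamma_u\subseteq\Gamma_z\subseteq\Gamma_v$, and let
$j\in\Gamma_z\setminus\Gamma_u$. The pair $(z,v)$ is $t$-admissible. For
$l\in\cB_j$, let $\bar g_l=\int g_x\,dQ^n(x)$. Like $g_x$, it is regarded as a
function on the blocks with column $l$ deleted. Since
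$\int Z(x)\,\E^{z^x}\bar g_l\,dQ^n(x)=\E^{z^-}g$, we have
\begin{equation}\label{remove}
\E^zg-\E^{z^-}g=\frac1{M_j}\sum_{l\in\cB_j}\int Z(x)a_l(x)\,dQ^n(x),\qquad
a_l(x)=\E^{z^x}[g_x-\bar g_l].
\end{equation}

Put $e_l(x)=\|g_x-\bar g_l\|_v$, so that
$\|e_l\|^2=\E^v[(g-\bar g_l)^2\mid J_j\ne l]$. Given $J$, the columns in
$\cB_j\setminus\{J_j\}$ are independent of each other and of the remaining
columns, and each has law $Q^n$. So \eqref{H1} gives
\[
\sum_{l\in\cB_j}\|e_l\|^2\le2D\|g\|_v^2 .
\]
Lemma~\ref{lem:crude} gives $|a_l|\le p^{2D}e_l$ everywhere. For $x\in\cT$,
Lemma~\ref{lem:one}(i) gives the two bounds
\[
|a_l(x)|\le A\,e_l(x),\qquad
|a_l(x)|\le A\big(\|g_x\|_{v^x}+\|\bar g_l\|_v\big).
\]
We use the first with the weight $1/2$ and the second with the weight $V/M$.
Since $\|\bar g_l\|_v^2\le2\|g\|_v^2$ by \eqref{split},
\begin{align*}
\sum_{l\in\cB_j}\int_\cT\Big(\frac VM+\frac12\Big)a_l^2\,dQ^n
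&\le A^2\sum_{l\in\cB_j}\Big\{\frac{\|e_l\|^2}2
+\frac2M\E^v[g^2\mid J_j=l]+\frac4M\|g\|_v^2\Big\}\\
&\le 7DA^2\|g\|_v^2 .
\end{align*}
Apply Lemma~\ref{lem:one}(iii) to each term of \eqref{remove}, and then the
Cauchy--Schwarz inequality in $l$. Using $M_j\ge M/2$ and $M^{-1/2}\le\kappa$,
we get
\begin{equation}\label{stage1}
|\E^zg-\E^{z^-}g|\le10\kappa\sqrt D\,A\|g\|_v .
\end{equation}
At most $T$ roles are removed in this way.

\paragraph{Replacing the rows.}
Now let $z$ be the marginal of $v$ on $\Gamma_u$. Let $z^{(i)}$ use the
densities of $u$ in rows $1,\ldots,i$ and those of $z$ in the other rows. Each
pair $(z^{(i)},v)$ is $t$-admissible with the same vector $\tau$. The
difference $\psi_i=u_i-z_i$ has mean zero and satisfies
$\|\psi_i\|_{\le D}\le2\tau_i$. Denote its Hoeffding components by
$\psi_{i,B}$.

Regard $g$ as a function of row $i$, with the other rows held fixed. Let
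$g^{i,\bl}$ be its Hoeffding component on the columns $\bl$, taken with respect
to the product of $Q$. This component vanishes if $\bl$ has more than $D$
elements. For $\bl\in\prod_{j\in B}\cB_j$, define
\[
h_{i,\bl}=\int g^{i,\bl}\,\psi_{i,B}(x_{i,\bl})\,dQ^{|B|}(x_{i,\bl}),\qquad
\sigma_{i,\bl}^2=\E^v\int(g^{i,\bl})^2\,dQ^{|B|}(x_{i,\bl}).
\]
The function $h_{i,\bl}$ has degree at most $D$ and does not depend on row $i$.
It satisfies $\|h_{i,\bl}\|_v\le\|\psi_{i,B}\|\,\sigma_{i,\bl}$. Put
$M_B=\prod_{j\in B}M_j$. Conditioning on $J$ and integrating row $i$ first
gives
\begin{equation}\label{hybrid}
\E^{z^{(i)}}g-\E^{z^{(i-1)}}g
=\sum_{\substack{B\subseteq\Gamma_u\\1\le|B|\le D}}\frac1{M_B}
\sum_{\bl}\E^{z^{(i)}}[h_{i,\bl}\mid J_B=\bl].
\end{equation}

Under $P^v$ and given $J$, row $i$ has density at least $1/K$. A variance over
that row under the product of $Q$ is therefore at most $K$ times the
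corresponding variance under $P^v$. The rows are independent given $J$, so
\eqref{H1} yields
\begin{equation}\label{bern}
\sum_i\sum_{B\neq\emptyset}\sum_\bl\sigma_{i,\bl}^2
\le K\sum_i\E^v\Var^v(g\mid J,\text{ rows other than }i)\le KD\|g\|_v^2 .
\end{equation}
Apply Lemma~\ref{lem:marks} to each term of \eqref{hybrid}, and sum over $i$.
We have $M_B\ge(M/2)^{|B|}$ and $5\kappa\le1$. Two applications of the
Cauchy--Schwarz inequality, together with \eqref{bern}, give
\begin{align}
|\E^ug-\E^zg|
&\le A\sum_{i}\sum_{1\le|B|\le D}(5\kappa)^{|B|}\|\psi_{i,B}\|
\Big(\sum_\bl\sigma_{i,\bl}^2\Big)^{1/2}\notag\\
&\le 5\kappa A\cdot2\|\tau\|_2\cdot\sqrt{KD}\,\|g\|_v .\label{stage2}
\end{align}

By \eqref{stage1} and \eqref{stage2}, the total error is at most
$10T\kappa\sqrt D\,(1+\Theta\sqrt K)A\|g\|_v$, which is at most
$\gamma A\|g\|_v$. \qed

\subsection{Computations for Section~\ref{sec:ex}}\label{app:ex}

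In group testing there is one class, and A2) holds with $K=1/\rho$. Let
$q_p=P(y=1)$, which tends to $q\in(0,1)$. Then
$\lambda_j\le1/\min\{q_p,1-q_p\}$ is bounded. Also $P(y=1\mid x_j=1)=1-\rho$
and $P(y=1\mid x_j=0)=q_p+O(1/s)$. Hence
\[
\iota=\frac\nu s\,\mathrm{kl}(1-\rho,q_p)+O(s^{-2}),
\]
which proves A3) and \eqref{gt}.

In the Gaussian single-index model, let $\omega_y\le K$ be the density of $S$
given $y$ relative to $\mathcal N(0,1)$, and let $m(y)=\E[S\mid y]$. Then
\[
\lambda_j(y,x)=\int\omega_y\Big(\beta_jx+\sqrt{1-\beta_j^2}\,z\Big)\,dQ(z).
\]
This operation multiplies the $k$th Hermite coefficient of $\omega_y$ by
$\beta_j^k$. Therefore
$\|\lambda_j(y,\cdot)-1\|^2=\beta_j^2m(y)^2+O(K^2\beta_j^4)$. Differentiating
the Gaussian kernel shows that $\lambda_j(y,\cdot)$ is $2K|\beta_j|$-Lipschitz.
It has mean one, so $|\lambda_j(y,x)-1|\le2K|\beta_j|(1+|x|)$. Since
$z\log z-z+1=\frac12(z-1)^2+O(|z-1|^3)$ on $[0,\infty)$, we obtain
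\[
\iota_j=\tfrac12\beta_j^2R^2+O(K^3|\beta_j|^3),\qquad
\E[\lambda_j^21_{\{\lambda_j>2\}}]\le4\E|\lambda_j-1|^3=O(K^3|\beta_j|^3).
\]
As $1/s\le\max_j\beta_j^2\le K/s$, this proves A3) and \eqref{si}. For $\pm1$
predictors with equal coefficients, $\lambda_j(y,x)=1+x\,m(y)/\sqrt s$ exactly,
with $|m(y)|\le K$. The same expansion applies.

In the contaminated linear model, take densities with respect to Lebesgue
measure on $[-\log p,\log p]$ plus unit masses at the endpoints. They are
bounded above by a constant and below by a negative power of $\log p$, so A2)
holds. The quantity $1-R^2$ is the minimum mean squared error for estimating
$S$ from $y$. Contamination and censoring cannot reduce it below
$\sigma^2/(1+\sigma^2)$, and the estimator $y/(1+\sigma^2)$ attains this value
up to $o(1)$. Hence $R^2\to1/(1+\sigma^2)$.

\begin{thebibliography}{99}\small

\bibitem{AV} G. Arpino and R. Venkataramanan (2023). Statistical-computational
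tradeoffs in mixed sparse linear regression. \emph{Proc. COLT}.

\bibitem{BEH} A. S. Bandeira, A. El Alaoui, S. B. Hopkins, T. Schramm,
A. S. Wein and I. Zadik (2022). The Franz--Parisi criterion and computational
trade-offs in high dimensional statistics. arXiv:2205.09727.

\bibitem{BFV} E. Barut, J. Fan and A. Verhasselt (2016). Conditional sure
independence screening. \emph{J. Amer. Statist. Assoc.} 111.

\bibitem{BHJK} R.-D. Buhai, J.-T. Hsieh, A. Jain and P. K. Kothari (2025). The
quasi-polynomial low-degree conjecture is false. \emph{Proc. FOCS}.

\bibitem{CGHWZ} A. Coja-Oghlan, O. Gebhard, M. Hahn-Klimroth, A. S. Wein and
I. Zadik (2022). Statistical and computational phase transitions in group
testing. \emph{Proc. COLT}.

\bibitem{DKWB} Y. Ding, D. Kunisky, A. S. Wein and A. S. Bandeira (2019).
Subexponential-time algorithms for sparse PCA. arXiv:1907.11635.

\bibitem{FFS} J. Fan, Y. Feng and R. Song (2011). Nonparametric independence
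screening in sparse ultra-high-dimensional additive models.
\emph{J. Amer. Statist. Assoc.} 106.

\bibitem{FL} J. Fan and J. Lv (2008). Sure independence screening for ultrahigh
dimensional feature space. \emph{J. R. Stat. Soc. Ser. B} 70.

\bibitem{FS} J. Fan and R. Song (2010). Sure independence screening in
generalized linear models with NP-dimensionality. \emph{Ann. Statist.} 38.

\bibitem{FJSW} D. Fu, C. Jones, Y. Sohn and A. S. Wein (2026). Degree-$o(n)$
optimality of approximate message passing. arXiv:2611.35830.

\bibitem{GZ} D. Gamarnik and I. Zadik (2022). Sparse high-dimensional linear
regression. Estimating squared error and a phase transition.
\emph{Ann. Statist.} 50.

\bibitem{Hop} S. B. Hopkins (2018). \emph{Statistical Inference and the Sum of
Squares Method}. Ph.D. thesis, Cornell University.

\bibitem{JC} X. J. Jeng and X. Chen (2018). Variable selection via adaptive
false negative control in linear regression. arXiv:1804.07416.

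\bibitem{JH} X. J. Jeng and Y. Hu (2020). Weak signal inclusion under sparsity
and dependence. arXiv:2006.15667.

\bibitem{Kun} D. Kunisky (2024). Low coordinate degree algorithms I:
Universality of computational thresholds for hypothesis testing.
arXiv:2403.07862.

\bibitem{Li} Z. Li (2026). Almost sharp equivalence between approximate message
passing and low-degree polynomials. arXiv:2609.06988.

\bibitem{MM} M. B. Malyutov and P. S. Mateev (1980). Screening designs for
non-symmetric response function. \emph{Mat. Zametki}.

\bibitem{SC17} J. Scarlett and V. Cevher (2017). Limits on support recovery
with probabilistic models: An information-theoretic framework.
\emph{IEEE Trans. Inform. Theory} 63.

\bibitem{SC18} J. Scarlett and V. Cevher (2018). Near-optimal noisy group
testing via separate decoding of items.
\emph{IEEE J. Sel. Top. Signal Process.} 12.

\bibitem{SchW} T. Schramm and A. S. Wein (2022). Computational barriers to
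estimation from low-degree polynomials. \emph{Ann. Statist.} 50.

\bibitem{SohW} Y. Sohn and A. S. Wein (2025). Sharp phase transitions in
estimation with low-degree polynomials. arXiv:2502.14407.

\bibitem{Weitz} D. Weitz (2006). Counting independent sets up to the tree
threshold. \emph{Proc. STOC}.

\end{thebibliography}
\end{document}
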